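\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}.\ }

\begin{document}

\title[Bounds for the Hartshorne-Rao module]
{An elementary proof of the sharp bounds for the Hartshorne-Rao module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nagel's sharp bounds for the
cohomology of a non-degenerate curve in projective $n$-space. It uses linear
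algebra over a Noether normalization and needs no information about the general
hyperplane section. It covers all degrees at once and is valid in every
characteristic. The same method gives the possible genera and, without generic
initial ideals, the Hartshorne-Rao module of an extremal curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in $\PP^n$, $n \geq 3$, over an algebraically closed field $K$ of
arbitrary characteristic. A \emph{curve} is a one-dimensional closed subscheme
without isolated or embedded points. It is \emph{non-degenerate} if no linear
form vanishes on it; its degree is then at least two. The Hartshorne-Rao module
of a curve $C$ is $H^1_*(\cI_C) = \bigoplus_{j} H^1(\cI_C(j))$. In
characteristic zero, Nagel \cite{N} solved the following problems.
\medskip

\noindent {\bf Problems.} Consider the non-degenerate curves $C \subset \PP^n$
of degree $d$ and arithmetic genus $g$.

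(1) Bound $h^1(\cI_C(j))$ optimally in terms of $n, d, g$ and $j$.

(2) Decide for which $d$ and $g$ such curves exist.

(3) Find curves for which all the bounds are equalities, and determine their
Hartshorne-Rao modules.
\medskip

For $n = 3$ the bounds and the description of the extremal curves are due to
Martin-Deschamps and Perrin \cite{MDP1}, \cite{MDP2}, and Nollet \cite{No}
extended these bounds to positive characteristic. Chiarli, Greco and Nagel
\cite{CGN} treated curves in $\PP^n$ whose general hyperplane section is
non-degenerate.

The proof of the bounds in \cite{N} has three ingredients. First, the Socle
lemma of Huneke and Ulrich \cite{HU}, applied as in \cite{CGN}, shows that the
general hyperplane section is not collinear if $d \geq 3$. This statement fails
in positive characteristic (cf.\ \cite{H}). Second, the estimates for $j < 0$ and
$j > d-2$ rely on general methods for bounding cohomological Hilbert functions
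(cf.\ \cite{BN}). Third, the case $d = 2$ is taken from the classification of
double lines in \cite{NNS}.

The purpose of this note is to give a proof which needs none of the three. We
view $H^0_*(\cO_C)$ as a free module of rank $d$ over a polynomial ring in two
variables, and we estimate its growth and that of the coordinate ring of $C$
separately. Apart from basic sheaf cohomology, the only results used are the
splitting of vector bundles on $\PP^1$ and the Cayley-Hamilton theorem. In
particular, the characteristic plays no role. For $n \geq 4$ we know of no
earlier proof in positive characteristic.

Two ideas are borrowed. The degrees of a basis of $H^0_*(\cO_C)$ form
Schlesinger's \emph{spectrum} of $C$ (cf.\ \cite{S1}, \cite{S2}), which is also
used in \cite{No}. Lemma \ref{lem-B} is essentially his result that the spectrum
has no gaps in non-negative degrees. The use of the Cayley-Hamilton theorem over
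a Noether normalization follows Vasconcelos' work on reduction numbers \cite{V}.
Our contribution is Lemma \ref{lem-A}, which makes the study of hyperplane
sections unnecessary, and the argument in Section \ref{sec-module}.
\smallskip

The bounds are proved in Section \ref{sec-bounds}. Sections \ref{sec-genera} and
\ref{sec-exist} determine the possible genera and show that the bounds are
attained. The examples used there are Nagel's, described by their coordinate
rings. In Section \ref{sec-module} we recover his description of the
Hartshorne-Rao module of an extremal curve. Thus we reprove Proposition 2.1 and
Theorems 2.5, 3.2, 4.2 and 5.1 of \cite{N}. The further results of \cite{N} on
generic initial ideals, planar subcurves and Betti numbers are neither used nor
reproved.

\section{Estimates for the cohomology} \label{sec-bounds}

We write $m_+ := \max\{m, 0\}$. Given $n, d, g$, we put throughout
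$$
e := \binom{d-2}{2} - g, \qquad a := e - (n-3)
$$
and
$$
\rho(j) := \begin{cases}
(e+j)_+ & \text{if } j \leq 0, \\[2pt]
\big(a - (j-d+2)_+\big)_+ & \text{if } j \geq 1.
\end{cases}
$$
This is the function $\rho_n^{ex}$ of \cite{N}, both for $d \geq 3$ and for
$d = 2$.

\begin{theorem} \label{thm-bounds}
Every non-degenerate curve $C \subset \PP^n$ of degree $d$ and arithmetic genus
$g$ satisfies:
\begin{itemize}
\item[(a)] $h^1(\cI_C(j)) \leq \rho(j)$ for all $j \in \ZZ$;
\smallskip
\item[(b)] $h^2(\cI_C(j)) \leq \begin{cases}
\binom{(d-2-j)_+}{2} & \text{if } j \geq 0, \\[3pt]
\rho(j) - (dj+1-g) & \text{if } j < 0.
\end{cases}$
\end{itemize}
\end{theorem}

We first fix notation. Let $R := K[x_0,\ldots,x_n]$ and
$$
A := R/I_C \ \subset \ B := H^0_*(\cO_C), \qquad M := B/A = H^1_*(\cI_C).
$$
We have $M_j = 0$ for $j \gg 0$. The quantities to be estimated are
$$
\al_t := \dim A_t - \dim A_{t-1}, \qquad \be_t := \dim B_t - \dim B_{t-1}.
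$$
Non-degeneracy means that $\al_1 = n$.

Take any two linear forms $x, y$ without a common zero on $C$, and put
$S := K[x,y]$. They define a finite morphism $\pi: C \to \PP^1$. As $C$ has no
isolated or embedded points, $\pi_* \cO_C$ is torsion-free, hence a direct sum of
$d$ line bundles. So \emph{$B$ is a graded free $S$-module of rank $d$}. In
particular $B_j = 0$ for $j \ll 0$. Thus elements of negative degree are
nilpotent, and $1 \notin (x,y)B$. We may therefore fix a homogeneous basis of
$B$ which contains $1$.

This basis induces a $K$-basis of the $d$-dimensional algebra
$$
\Lambda := B/(x, y-1)B.
$$
The map $B_t \to \Lambda$ has kernel $xB_{t-1}$, and its image $V_t$ is spanned
by the basis elements of degree $\leq t$. Hence $\be_t = \dim V_t$ is the number
of these elements. Let $W \subset \Lambda$ be the image of $A_1$. It contains $1$,
and it generates the algebra $\Lambda$ because $A_t = B_t$ for $t \gg 0$.
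Consequently,
\begin{equation} \label{eq-growth}
\dim WV \geq \min\{\dim V + 1,\ d\}
\quad \text{for each subspace $V \subset \Lambda$ with $1 \in V$.}
\end{equation}
Indeed, $V \subset WV$, and in case of equality $V$ is an ideal containing $1$.

\begin{lemma} \label{lem-B}
We have $\be_t \geq \min\{t+2,\ d\}$ for all $t \geq 1$.
\end{lemma}

\begin{proof}
For $t \geq 0$ we have $1 \in V_t$ and $WV_t \subset V_{t+1}$, so
$\be_{t+1} \geq \min\{\be_t + 1, d\}$ by \eqref{eq-growth}. This proves the claim
if $\be_0 \geq 2$. Otherwise $1$ is the only basis element of degree $\leq 0$.
Then $B_0 = K$, so $\be_1 \geq n \geq 3$, and the claim follows again.
\end{proof}

In order to estimate $\al_t$ we use the graded algebra $E := A/(x,y)A$. The first
assertion below is a special case of Macaulay's growth theorem.

\begin{lemma} \label{lem-E}
Suppose that $\dim E_t \leq 1$ for some $t \geq 1$, and let $s > t$. Then
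$\dim E_s \leq 1$. If in addition $s \geq d$, then $E_s = 0$.
\end{lemma}

\begin{proof}
The space $E_t$ is spanned by one product $zm$ with $z \in E_1$ and
$m \in E_{t-1}$. For each $w \in E_1$ there is a $c \in K$ with $wm = czm$, and
then $(w - cz)E_t = 0$. So in a product of $s > t$ linear forms we can replace
the factors, one at a time, by scalar multiples of $z$. This shows
$E_s = Kz^s$.

Lift $z$ to $A_1$. Multiplication by $z$ on the graded free $S$-module $B$ has a
characteristic polynomial $T^d + c_1T^{d-1} + \cdots + c_d$ with $c_i \in S_i$.
By the Cayley-Hamilton theorem, $z^d = -c_1z^{d-1} - \cdots - c_d \in (x,y)A$.
\end{proof}

The next lemma is the key point: if $A$ grows slowly in one degree, then it can
never again gain on $B$.

\begin{lemma} \label{lem-A}
If $M_j \neq 0$, then $\al_t \geq \min\{t+2,\ d+1\}$ for $1 \leq t \leq j$.
\end{lemma}

\begin{proof}
Put $\bar A := A/xA$. Since $x$ is a non-zerodivisor, we have for all $s$
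$$
\al_s = \dim \bar A_s = \dim y\bar A_{s-1} + \dim E_s \leq \al_{s-1} + \dim E_s.
$$
Assume that $\al_t \leq \min\{t+1, d\}$, where $1 \leq t \leq j$. The space
$y\bar A_{t-1}$ maps onto $W^{t-1} \subset \Lambda$, which has dimension at least
$\min\{t,d\}$ by \eqref{eq-growth}. Hence $\dim E_t \leq 1$. Now Lemma
\ref{lem-E} and induction on $s$ give $\al_s \leq \min\{s+1, d\}$ for all
$s \geq t$. By Lemma \ref{lem-B},
$$
\dim M_s - \dim M_{s-1} = \be_s - \al_s \geq 0 \quad \text{for all } s \geq t.
$$
As $M_s = 0$ for $s \gg 0$, this contradicts $M_j \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounds}]
It remains to add up these estimates.

\step{1} By Riemann-Roch and the vanishing of $h^1(\cO_C(j))$ for $j \gg 0$,
\begin{equation} \label{eq-h2}
h^2(\cI_C(j)) = h^1(\cO_C(j)) = \dim B_j - (dj+1-g) = \sum_{t>j} (d - \be_t).
\end{equation}
Lemma \ref{lem-B} says that $d - \be_t \leq (d-2-t)_+$ for $t \geq 1$. This
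proves (b) for $j \geq 0$. Moreover, since $\dim A_j = 1 + \al_1 + \cdots + \al_j$,
we obtain
\begin{equation} \label{eq-h1}
\dim M_j = -g + \sum_{t=1}^{j} (d - \al_t) + \sum_{t>j} (d - \be_t)
\qquad (j \geq 0).
\end{equation}
In particular, $\dim M_0 \leq -g + \sum_{t \geq 1} (d-2-t)_+ = e$.

\step{2} Let $j \geq 1$ and $M_j \neq 0$. For $1 \leq t \leq j$, Lemma
\ref{lem-A} gives
$$
d - \al_t \leq \begin{cases} d-2-t & \text{if } t \leq d-2, \\
-1 & \text{if } t \geq d-1. \end{cases}
$$
The second case occurs for $(j-d+2)_+$ values of $t$. For $t = 1$ the right-hand
side is $d-3$ and the left-hand side is $d-n$, so we gain $n-3$. Thus
\eqref{eq-h1} yields
\begin{equation} \label{eq-pos}
\dim M_j \leq e - (n-3) - (j-d+2)_+ = a - (j-d+2)_+.
\end{equation}
This proves (a) for $j \geq 1$.

\step{3} Write $B = S \oplus B'$, where $B'$ is spanned by the basis elements
other than $1$. For $j \leq 0$ we have $A_j = S_j$, hence $M_j \cong B'_j$. The
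Hilbert function of a free $S$-module increases strictly once it is non-zero. So
if $j \leq 0$ and $M_j \neq 0$, then $\dim M_j \leq \dim M_0 + j \leq e + j$. This
completes (a). Finally, $B_j = M_j$ for $j < 0$, so the rest of (b) follows from
(a) and \eqref{eq-h2}.
\end{proof}

\begin{remark}
The algebra $\Lambda$ is the ring of functions on the hyperplane section
$\Gamma = C \cap \{x = 0\}$, and $t \mapsto \dim W^t$ is the Hilbert function of
$\Gamma$. The argument in \cite{N} requires $\dim W^t \geq \min\{t+2, d\}$ for
$t \geq 1$, which is where the Socle lemma enters. We have used only
$\dim W^t \geq \min\{t+1, d\}$. This holds for every finite scheme of length $d$,
collinear or not.
\end{remark}

\section{The range of the genus} \label{sec-genera}

\begin{theorem} \label{thm-genus}
Let $d \geq 2$. There is a non-degenerate curve of degree $d$ and arithmetic
genus $g$ in $\PP^n$ if and only if
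$$
g \leq g_{max} := \begin{cases}
\binom{d-2}{2} - (n-3) & \text{if } d \geq 3, \\[2pt]
2-n & \text{if } d = 2.
\end{cases}
$$
\end{theorem}

The condition is equivalent to $a \geq (3-d)_+$. For existence we use the
multiple lines of \cite{N}, Construction 3.3 and Example 4.5. Writing down their
rings $A$ and $B$ makes all their invariants visible.

\begin{construction} \label{constr}
Let $d \geq 2$ and $a \geq (3-d)_+$. Choose non-zero coprime forms
$h, f \in S = K[x,y]$ of degrees $a$ and $e+d-2$, for instance $h = x^a$ and
$f = y^{e+d-2}$. The ideal
$$
\fb := h \cdot (x,y)^{n-3} + (f) \subset S
$$
has finite colength. In the graded ring $S[f^{-1}][z]/(z^d)$, where $\deg z = 1$,
the element $u := z^{d-1}/f$ has degree $1-e$ and satisfies $zu = u^2 = 0$ and
$z^{d-1} = fu$. Hence
$$
A := \bigoplus_{i=0}^{d-2} Sz^i \oplus \fb u \ \subset \
B := \bigoplus_{i=0}^{d-2} Sz^i \oplus Su
$$
are graded subrings, and the $K$-algebra $A$ is generated by
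$$
A_1 = S_1 \oplus Kz \oplus hS_{n-3}u.
$$
This sum is direct also for $d = 2$, because then $z = fu$ and $a \geq 1$, so that
$h$ does not divide $f$. Thus $\dim A_1 = n+1$, and $C := \operatorname{Proj} A$
is a closed subscheme of $\PP^n$.
\end{construction}

\begin{lemma} \label{lem-constr}
The scheme $C$ is a non-degenerate curve of degree $d$ and genus $g$, and
$H^1_*(\cI_C) \cong (S/\fb)(e-1)$ as graded $S$-modules.
\end{lemma}

\begin{proof}
Since $A$ is finite and torsion-free over $S$, all its associated primes have
dimension two. So $C$ is a curve with coordinate ring $A$. It is non-degenerate as
$\dim A_1 = n+1$. The quotient $B/A \cong (S/\fb)(e-1)$ has finite length, so $A$
and $B$ define the same sheaf on $\PP^1$. As $B$ is free, we get
$H^0_*(\cO_C) = B$ and $H^1_*(\cI_C) = B/A$. The Hilbert polynomial of $C$ is
that of $B$, namely
\[
\sum_{i=0}^{d-2} (j-i+1) + (j+e) = dj + 1 - g. \qedhere
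\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-genus}]
For $j = 1$ the derivation of \eqref{eq-pos} uses only $\al_1 = n$ and Lemma
\ref{lem-B}, so it is valid even if $M_1 = 0$. Hence $a \geq (3-d)_+$ for every
non-degenerate curve. The converse is Lemma \ref{lem-constr}.
\end{proof}

\section{Existence of extremal curves} \label{sec-exist}

We use the terminology of \cite{N}.

\begin{definition}
An \emph{extremal curve} is a non-degenerate curve for which equality holds in
Theorem \ref{thm-bounds}(a) for every $j \in \ZZ$.
\end{definition}

\begin{theorem} \label{thm-exist}
Extremal curves of degree $d$ and genus $g$ exist in $\PP^n$ whenever $d \geq 2$
and $g \leq g_{max}$.
\end{theorem}

This follows from Lemma \ref{lem-constr} and a count of monomials.

\begin{lemma} \label{lem-count}
For $\fb$ as in Construction \ref{constr}, the module $(S/\fb)(e-1)$ has Hilbert
function $\rho$.
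\end{lemma}

\begin{proof}
The ideal $\fb$ is zero in degrees $< e$, which gives the claim for $j \leq 0$. In
degrees $\geq e$ it agrees with $(h,f)$. By the Koszul complex, the Hilbert
function of $(h,f)$ depends only on the degrees of $h$ and $f$, so we may take
$h = x^a$ and $f = y^{e+d-2}$. For $j \geq 1$ the monomials of degree $j+e-1$
outside $(h,f)$ are the $x^iy^{j+e-1-i}$ with $(j-d+2)_+ \leq i < a$. There are
$\rho(j)$ of them.
\end{proof}

\section{The Hartshorne-Rao module of an extremal curve} \label{sec-module}

In \cite{N} the next result is deduced from the generic initial ideal of an
extremal curve and its minimal free resolution. We obtain it from the case of
equality in Section \ref{sec-bounds}. The hypothesis cannot be dropped (cf.\
\cite{N}, Remark 5.2).

\begin{theorem} \label{thm-module}
Consider a non-degenerate curve $C \subset \PP^n$ of degree $d \geq 3$ and genus
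$g$. If $d = 3$, assume that $n = 3$ or $g = g_{max}$. Then $C$ is extremal if and
only if, in suitable coordinates,
$$
H^1_*(\cI_C) \cong
\big(R/(x_2,\ldots,x_n,\ h \cdot (x_0,x_1)^{n-3},\ f)\big)(e-1)
$$
with non-zero coprime forms $h, f \in K[x_0,x_1]$ of degrees $a = g_{max} - g$ and
$e+d-2 = \binom{d-1}{2} - g$. (If $a = 0$, then $h$ is constant and $f$ is
redundant.)
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma \ref{lem-count}. Let $C$ be extremal, and
use the notation of Section \ref{sec-bounds}. If $e = 0$, then $a = 0$, $n = 3$
and $M = 0$, so the claim holds with $h = 1$. Let $e \geq 1$.

\step{1} \emph{The $R$-module $M$ is cyclic.}

As $\dim B'_j = (e+j)_+$ for $j \leq 0$, the free module $B'$ has exactly one
basis element $u$ of degree $\leq 0$, and $\deg u = 1-e$. Thus $\be_0 = 2$. By
\eqref{eq-h1}, the equality $\dim M_0 = e$ forces equality in Lemma \ref{lem-B}.
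So $\be_t = \min\{t+2, d\}$ for all $t \geq 0$, that is,
\begin{equation} \label{eq-free}
B/Su \cong \bigoplus_{i=0}^{d-2} S(-i).
\end{equation}
Now \eqref{eq-growth} gives $V_{t+1} = WV_t$, hence
$B_{t+1} = A_1B_t + xB_t = A_1B_t$ for $t \geq 0$. Therefore $B = A + Au$, and
$M \cong (R/\fa)(e-1)$, where $\fa$ is the annihilator of $M$.

\step{2} \emph{Reduction to two variables.}

The ideal $\fa$ does not depend on $x, y$, and
$\dim [R/\fa]_1 = \rho(2-e) \leq 2$. Taking $x, y$ general from the start, we may
assume that they span $[R/\fa]_1$. Choose coordinates with $x_0 = x$, $x_1 = y$
and $x_2,\ldots,x_n \in \fa$. Then $\fa = (x_2,\ldots,x_n) + \fb R$, where
$\fb := \fa \cap S$. Moreover, $B = A + Su$ and $A \cap Su = \fb u$. So
$A/\fb u \cong B/Su$ is free, and \eqref{eq-free} gives an isomorphism of graded
$S$-modules
$$
A \cong \fb(e-1) \oplus \bigoplus_{i=0}^{d-2} S(-i).
$$
Hence, for $t \geq d-1$, the ideal $\fb$ has exactly $\dim E_t$ minimal generators
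of degree $t+e-1$.

\step{3} \emph{The generators of $\fb$.}

The Hilbert function of $M$ shows that $\fb$ is zero in degrees $< e$. If $a = 0$,
it gives $\fb = (x,y)^{e} = (x,y)^{n-3}$, and we are done. If $a > 0$, it gives
\begin{equation} \label{eq-b}
\dim \fb_{e+i} = \begin{cases}
n-2+i & \text{if } 0 \leq i \leq d-3, \\
n-1+i & \text{if } i = d-2.
\end{cases}
\end{equation}

We claim that $U := \fb_e$ equals $hS_{n-3}$ for a form $h$ of degree $a$. This is
clear if $n = 3$. Otherwise $d \geq 4$, so $\dim (xU + yU) \leq \dim U + 1$ by
\eqref{eq-b}, and we use a standard argument on binary forms. Put
$\tau := y/x \in K(x,y)$. Then $U \cap \tau^{-1}U$ has codimension at most one in
$U$. By induction, $U \cap \tau^{-1}U \cap \cdots \cap \tau^{-k}U$ has codimension
at most $k$. As $\dim U = n-2$, there is a $v \neq 0$ with
$v, \tau v, \ldots, \tau^{n-3}v \in U$. These elements form a basis of $U$, and
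$x^{n-3}$ divides $v$. So $h := v/x^{n-3}$ has the required property.

By \eqref{eq-b}, the ideal $\fb$ agrees with $h \cdot (x,y)^{n-3}$ in degrees
$< e+d-2$ and has exactly one minimal generator $f$ of degree $e+d-2$. Step 2 now
gives $\dim E_{d-1} = 1$. Hence $E_t = 0$ for $t \geq d$ by Lemma \ref{lem-E}, so
$\fb$ has no further minimal generators. Thus $\fb = h \cdot (x,y)^{n-3} + (f)$,
and $h, f$ are coprime because $S/\fb$ has finite length.
\end{proof}

\end{document}
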